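\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conv}[proposition]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dav}{\mathsf{d}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the small Davenport constant and the Noether number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geroldinger and Grynkiewicz asked whether the Noether number of a finite group is always greater than its small Davenport constant. A negative answer is given. For a certain group of order $256$ both numbers equal $12$, in every non-modular characteristic. Its $m$th direct power has small Davenport constant $12m$, and Noether number $11m+1$ in characteristic zero. The proof rests on an analogue of Olson's theorem for the polynomial invariants of $p$-groups of Frattini class two.

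\noindent 2020 MSC: 13A50 (Primary) 11B75, 20D15, 20D60 (Secondary)

\noindent Keywords: Noether number, Davenport constant, product-one free sequences, coinvariants
\end{abstract}

\section{Introduction}

A sequence over a finite group $G$ is a \emph{product-one sequence} if its terms can be multiplied in some order to give the identity. The \emph{small Davenport constant} $\dav(G)$ is the greatest length of a sequence with no non-empty product-one subsequence. The \emph{large Davenport constant} $\Dav(G)$ is the greatest length of a product-one sequence that cannot be split into two non-empty ones. The \emph{Noether number} $\beta(G)$ is the least $d$ such that the ring of polynomial invariants of every representation of $G$ is generated in degree at most $d$ (over a fixed field $\F$ in which $|G|$ is invertible). For an abelian group $A$ we have $\dav(A)+1=\beta(A)=\Dav(A)$, see Schmid \cite{schmid}.

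For non-abelian groups the three numbers may differ. Geroldinger and Grynkiewicz \cite{geroldinger-grynkiewicz} studied the Davenport constants of the groups with a cyclic subgroup of index two, whose Noether numbers are computed in \cite{cziszter-domokos:indextwo}. They raised the question whether
\begin{equation}\label{eq:question}
\dav(G)+1\le \beta(G)\le \Dav(G)
\end{equation}
holds for all finite groups; see also the survey \cite{cziszter-domokos-geroldinger}. Cziszter, Domokos and Sz\"oll\H{o}si \cite{cziszter-domokos-szollosi} completed the computation of the three constants for the groups of order less than $32$. The second inequality turned out to fail for the Heisenberg group of order $27$, whose Noether number was found by Cziszter \cite{cziszter}. The first inequality holds for all of these groups, and to our knowledge it has remained open. We show that it is false.

Our starting point is the result of Cziszter and Domokos \cite{cziszter-domokos} that $\beta(G)-1$ equals the largest top degree $b(G)$ of an algebra of coinvariants of $G$. They present this as the counterpart of the formula $\Dav(A)=\dav(A)+1$, with $b(G)$ in the role of $\dav(A)$. We follow this analogy and carry over to $b(G)$ the method of Olson \cite{olson}, who determined $\dav(A)$ for abelian $p$-groups from the vanishing modulo $p$ of the products $(1-a_1)\cdots(1-a_d)$. Here these products become operators on a tensor product of representations, and they are estimated $p$-adically. The outcome is Theorem~\ref{thm:upper}, an upper bound in characteristic zero for the Noether number of a $p$-group whose Frattini subgroup is central and elementary abelian. By Corollary~\ref{cor:exact} it gives the exact value for a family containing non-abelian groups of arbitrarily large rank.

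In Section~\ref{sec:indextwo} we remove the restriction on the characteristic for groups with an abelian subgroup of index two. In Section~\ref{sec:davenport} we construct a group $\Gamma$ of order $256$ with an unexpectedly long product-one free sequence. These results are combined in Theorem~\ref{thm:main}, which states that $\beta(\Gamma)=\dav(\Gamma)=12$ whenever $\mathrm{char}(\F)\neq 2$, and that in characteristic zero
\[\beta(\Gamma^m)=11m+1\qquad\text{while}\qquad \dav(\Gamma^m)=12m\qquad\text{for all }m\ge 1.\]
So the first inequality in \eqref{eq:question} cannot be repaired by an additive constant.

\section{Preliminaries}\label{sec:prel}

We write $Z_n$ for the cyclic group of order $n$ and $\Phi(G)$ for the Frattini subgroup of $G$. Sequences are finite and unordered, and their terms may repeat. A sequence is \emph{product-one free} if it has no non-empty product-one subsequence. Concatenating product-one free sequences over the two factors of a direct product, we get
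\begin{equation}\label{eq:product}
\dav(G\times H)\ge \dav(G)+\dav(H),\qquad\text{and hence}\qquad \dav(Z_n^k)\ge k(n-1).
\end{equation}

\begin{conv}
All groups are finite, and their order is invertible in the base field $\F$. All $G$-modules are finite dimensional over $\F$.
\end{conv}

For a $G$-module $V$ let $\F[V]$ be the symmetric algebra of $V^*$, with $G$ acting on the left. The \emph{Hilbert ideal} $I(G,V)$ is the ideal of $\F[V]$ generated by the homogeneous invariants of positive degree, and $\F[V]/I(G,V)$ is the \emph{algebra of coinvariants}. Denote its top degree by $b(G,V)$, and set
\[b(G):=\sup_V b(G,V).\]
If $V$ is a direct summand of $W$, then restriction to $V$ induces a surjection between the algebras of coinvariants, so $b(G,V)\le b(G,W)$. We shall use the following case of Lemma 3.1 and Corollary 3.2 in \cite{cziszter-domokos}.

\begin{proposition}[Cziszter and Domokos]\label{prop:beta-b}
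For any group $G$ we have $\beta(G)=b(G)+1$.
\end{proposition}

We also use the fact that $\beta(G)$ depends on $\F$ only through its characteristic, see \cite{knop}. The next lemma is an easy special case of a result in \cite{cziszter-domokos:lower}.

\begin{lemma}\label{lemma:lower}
If $N$ is a central subgroup of $G$ and $G/N$ is abelian, then
\[b(G)\ge \dav(N)+\dav(G/N).\]
\end{lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed, so that $N$ and $G/N$ are isomorphic to their character groups. Take product-one free sequences $\chi_1,\dots,\chi_k$ of characters of $N$ and $\theta_1,\dots,\theta_l$ of characters of $G/N$, where $k=\dav(N)$ and $l=\dav(G/N)$. For $i\le k$ let $U_i$ be the $G$-module induced from $\chi_i$. As $N$ is central, it acts on $U_i$ by the character $\chi_i$. Let $U_{k+j}$ be the one-dimensional $G$-module given by $\theta_j$.

For a non-empty subset $S\subseteq\{1,\dots,k+l\}$ the module $\bigotimes_{i\in S}U_i$ has no non-zero invariants. Indeed, if $S$ meets $\{1,\dots,k\}$ then $N$ acts on it by a non-trivial character, and otherwise $G$ does. Hence for $V^*=U_1\oplus\dots\oplus U_{k+l}$ the component of $I(G,V)$ of multidegree $(1,\dots,1)$ is zero, and $b(G,V)\ge k+l$.
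\end{proof}

\section{Upper bound for $p$-groups of Frattini class two}\label{sec:upper}

In this section $G$ is a $p$-group with a central subgroup $E$ such that
\begin{equation}\label{eq:extension}
E\cong Z_p^r\qquad\text{and}\qquad G/E\cong Z_p^n.
\end{equation}
In particular the exponent of $G$ divides $p^2$. Set
\[c:=\begin{cases}2(p-1)&\text{if $G$ has exponent $p$,}\\ p(p-1)&\text{otherwise.}\end{cases}\]

Let $K$ be a finite extension of $\mathbb{Q}_p$ which contains the $p^2$th roots of unity and an element $\pi$ with $\pi^c=p$. Denote by $\cO$ its ring of integers and by $v$ its valuation, normalized by $v(p)=1$. A root of unity $\zeta$ of order $p^e>1$ satisfies $v(\zeta-1)=1/(p^e-p^{e-1})$. Therefore
\begin{align}
v(\zeta-1)&\ge \frac1c=v(\pi) &&\text{if }\zeta^{\exp(G)}=1,\label{eq:val1}\\
v(\zeta-1)&\ge \frac1{p-1}\ge v(\pi^2) &&\text{if }\zeta^p=1.\label{eq:val2}
\end{align}

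\begin{lemma}\label{lemma:lattice}
Let $U$ be a $G$-module over $K$ on which $E$ acts by scalars. Then $U$ has a basis in which the matrix of $1-g$ has entries in $\pi\cO$ for every $g\in G$.
\end{lemma}

\begin{proof}
Choose elements $g_1,\dots,g_n$ generating $G$ modulo $E$, and consider the operators $y_i:=(g_i-1)/\pi$ on $U$. By \eqref{eq:val1} the eigenvalues of $y_i$ lie in $\cO$. So by the Cayley--Hamilton theorem every power of $y_i$ is an $\cO$-linear combination of the powers $y_i^k$ with $0\le k<\dim(U)$.

The commutator of $g_i$ and $g_j$ belongs to $E$, hence on $U$ we have $g_jg_i=\zeta g_ig_j$ for some $p$th root of unity $\zeta$. Substituting $g_i=1+\pi y_i$ and $g_j=1+\pi y_j$ we get
\[y_jy_i=\zeta y_iy_j+\frac{\zeta-1}{\pi}(y_i+y_j)+\frac{\zeta-1}{\pi^2},\]
and by \eqref{eq:val2} all coefficients here lie in $\cO$. By induction on the length of a word, and for fixed length on the number of its inversions, every word in $y_1,\dots,y_n$ is an $\cO$-linear combination of ordered words $y_1^{k_1}\cdots y_n^{k_n}$. By the first paragraph we may also take all $k_i<\dim(U)$. Thus the $\cO$-algebra $R$ generated by the $y_i$ is a finitely generated $\cO$-module.

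Let $\Lambda$ be the $R$-submodule of $U$ generated by a $K$-basis of $U$. It is a finitely generated torsion-free $\cO$-module, hence it has an $\cO$-basis, and this is a $K$-basis of $U$. In this basis the $y_i$ have entries in $\cO$, so the $g_i$ are congruent to the identity matrix modulo $\pi$. By \eqref{eq:val2} the same holds for the elements of $E$. It therefore holds for all products of these elements, that is, for all elements of $G$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that $\mathrm{char}(\F)=0$ and $G$ is as in \eqref{eq:extension}. Then
\[\beta(G)\le (p-1)r+cn+1.\]
\end{theorem}

\begin{proof}
We may assume that $\F=K$. Set $d:=(p-1)r+cn+1$ and let $V$ be a $G$-module. By Proposition~\ref{prop:beta-b} we have to show that $K[V]_d\subseteq I(G,V)$.

The space $V^*$ is the direct sum of its $E$-eigenspaces, and these are $G$-submodules because $E$ is central. Let $U_1,\dots,U_d$ be such eigenspaces, not necessarily distinct, and let $\chi_i$ be the character by which $E$ acts on $U_i$. Put $T:=U_1\otimes\dots\otimes U_d$ and let $\rho:T\to K[V]_d$ be the multiplication map. The subspaces $\rho(T)$ obtained in this way span $K[V]_d$, so it suffices to prove that $\rho(T)\subseteq I(G,V)$.

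Consider the operator
\[P:=\sum_{g\in G}(1-g)\otimes\dots\otimes(1-g)\]
on $T$. For $x=x_1\otimes\dots\otimes x_d$ we have
\begin{equation}\label{eq:expansion}
\rho\bigl(Px-|G|x\bigr)=\sum_{\emptyset\ne S\subseteq\{1,\dots,d\}}(-1)^{|S|}\Bigl(\sum_{g\in G}\prod_{i\in S}gx_i\Bigr)\prod_{i\notin S}x_i.
\end{equation}
The sums in parentheses on the right are invariants of positive degree. So $\rho$ maps the image of $P-|G|\cdot\mathrm{id}$ into $I(G,V)$, and it remains to show that this operator is invertible.

Choose in each $U_i$ a basis as in Lemma~\ref{lemma:lattice}, and take the product basis in $T$. For an operator $X$ on $T$ write $v(X)$ for the least valuation of an entry of its matrix. Fix $g\in G$. For $z\in E$ the element $1-gz$ acts on $U_i$ as
\[(1-g)+(1-\chi_i(z))g.\]
Hence the contribution of the coset $gE$ to $P$ equals
\[\sum_{S\subseteq\{1,\dots,d\}}a_SX_S,\qquad\text{where}\qquad a_S:=\sum_{z\in E}\prod_{i\in S}(1-\chi_i(z)),\]
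and $X_S$ acts as $g$ on the factors $U_i$ with $i\in S$ and as $1-g$ on the other factors. By the choice of the bases,
\begin{equation}\label{eq:X}
v(X_S)\ge\frac{d-|S|}{c}.
\end{equation}

We estimate $a_S$ in two ways. First, $v(a_S)\ge |S|/(p-1)$ by \eqref{eq:val2}. Second, $\prod_{i\in S}(1-\chi_i)$ is an integral linear combination of one-dimensional characters of $E$, and the values of such a character add up to $0$ or $p^r$. So $v(a_S)\ge r$. Since $c\ge p-1$, the two estimates give
\begin{equation}\label{eq:a}
v(a_S)\ge r+\frac{\max\{0,\,|S|-(p-1)r\}}{p-1}\ge r+\frac{|S|-(p-1)r}{c}.
\end{equation}
Adding \eqref{eq:X} and \eqref{eq:a}, and then summing over all $S$ and all cosets, we obtain
\[v(P)\ge r+\frac{d-(p-1)r}{c}=r+n+\frac1c=v(|G|)+v(\pi).\]
Thus the matrix of $|G|^{-1}P$ has entries in $\pi\cO$. The determinant of $|G|^{-1}P-\mathrm{id}$ is then congruent to $\pm1$ modulo $\pi$, so it is non-zero.
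\end{proof}

\begin{remark}
The expansion \eqref{eq:expansion} is a variant of the identity behind the proof of Noether's bound by Fogarty and Benson, see \cite{fogarty} and \cite{derksen-kemper}. There the analogue of $\rho(Px)$ is zero, whereas here $P$ is only $p$-adically small. Estimating character sums $p$-adically in this manner is familiar from Ax's refinement \cite{ax} of the Chevalley--Warning theorem.
\end{remark}

\begin{corollary}\label{cor:exact}
Suppose that $\mathrm{char}(\F)=0$, that $G$ is as in \eqref{eq:extension}, and that $G$ has a factor group isomorphic to $Z_{p^2}^n$. Then
\[\beta(G)=(p-1)(r+pn)+1.\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, as $c\le p(p-1)$. Let $G/N\cong Z_{p^2}^n$. The elements of order dividing $p$ form a subgroup of index $p^n$ in $G/N$. Its preimage in $G$ contains $E$ and has the same index as $E$, so it equals $E$. Hence $N\subseteq E$, so $N$ is central and $N\cong Z_p^{r-n}$. By Lemma~\ref{lemma:lower} and \eqref{eq:product} we have
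\[b(G)\ge (p-1)(r-n)+(p^2-1)n=(p-1)(r+pn),\]
and Proposition~\ref{prop:beta-b} gives the lower bound.
\end{proof}

\begin{remark}
Let $\mathrm{char}(\F)=0$.

(i) For abelian $G$, Corollary~\ref{cor:exact} is Olson's formula \cite{olson} for the groups of exponent dividing $p^2$.

(ii) Theorem~\ref{thm:upper} is sharp in other cases as well. For the direct powers of the quaternion group it gives $\beta(Q_8^m)\le 5m+1$. Equality holds, since $\beta(Q_8)=6$ by \cite{schmid} and $\beta(G\times H)\ge\beta(G)+\beta(H)-1$ by Theorem 3.4 in \cite{cziszter-domokos}.

(iii) For the Heisenberg group of order $p^3$ with $p\ge5$ we get the bound $5p-4$, in place of the bound $p^2-1$ from \cite{cziszter}. The small Davenport constant of this group is $3p-3$ by \cite{volkmann}.
\end{remark}

\section{Groups with an abelian subgroup of index two}\label{sec:indextwo}

The proof of Theorem~\ref{thm:upper} works only in characteristic zero. For the following groups its conclusion carries over to positive characteristic.

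\begin{proposition}\label{prop:characteristic}
If $G$ has an abelian subgroup $A$ of index two, then $\beta(G)$ has the same value over all fields in which $|G|$ is invertible.
\end{proposition}

\begin{proof}
We may assume that $\F$ is algebraically closed. The $|G|$th roots of unity in $\F$ form a cyclic group of order $|G|$. We identify it with a fixed cyclic group $\mu$, the same for all $\F$. Then $-1$ is the unique element of order two in $\mu$. Fix $g\in G\setminus A$.

The regular module is the direct sum of the modules induced from the characters $A\to\mu$. So in computing $b(G)$ it is enough to consider those $V$ for which $V^*$ is a direct sum of such induced modules. Then $V^*$ has a basis of $A$-eigenvectors which $g$ permutes up to factors in $\mu$. The characters, the permutation and the factors do not depend on $\F$.

The algebra $\F[V]^A$ is spanned by the $A$-invariant monomials $w$ in this basis, and $\F[V]^G$ is spanned by the corresponding sums $w+gw$. Hence the degree $d$ component of $I(G,V)$ is spanned by a family of elements of the form
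\[u+\zeta u',\qquad\text{where $u,u'$ are monomials of degree $d$ and }\zeta\in\mu,\]
and this family does not depend on $\F$. It follows that $b(G,V)\ge d$ if and only if there is a non-zero function $\lambda$ from the monomials of degree $d$ to $\F$ satisfying the corresponding equations
\[\lambda(u)=-\zeta\lambda(u').\]

Given such a function, rescale it so that one of its values is $1$, and then replace by $0$ all values outside $\mu$. In each equation $\lambda(u)\in\mu$ holds if and only if $\lambda(u')\in\mu$, so we again obtain a non-zero solution. Thus $b(G,V)\ge d$ if and only if there is a non-zero solution with values in $\mu\cup\{0\}$. This condition does not involve $\F$, and the claim follows by Proposition~\ref{prop:beta-b}.
\end{proof}

\section{$\dav(G)$ for some $2$-groups}\label{sec:davenport}

Olson's argument bounds the small Davenport constant of any $p$-group in terms of its modular group algebra, as was observed by Dimitrov \cite{dimitrov}. We need the following case.

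\begin{lemma}\label{lemma:jennings}
If $G$ is a $2$-group and $\Phi(G)$ is central and elementary abelian, then
\[\dav(G)\le\log_2|G|+\log_2|\Phi(G)|.\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the augmentation ideal of $\F_2G$. If $g_1,\dots,g_l$ is product-one free, then the identity has coefficient $1$ in $(1-g_1)\cdots(1-g_l)$, so $\Delta^l\ne0$. By the theorem of Jennings \cite{jennings}, the largest $l$ with $\Delta^l\neq0$ is $\sum_{i\ge1}i\log_2[M_i:M_{i+1}]$. Here $M_1=G$, and $M_i$ is generated by $[M_{i-1},G]$ and the squares of the elements of $M_{\lceil i/2\rceil}$. In our case $M_2=\Phi(G)$ and $M_3=\{1\}$.
\end{proof}

Consider the group
\[H:=\langle a,b,z\mid a^4=b^4=z^2=1,\ az=za,\ bz=zb,\ a^{-1}ba=bz\rangle.\]
It is a semidirect product of $\langle b\rangle\times\langle z\rangle\cong Z_4\times Z_2$ with $\langle a\rangle\cong Z_4$, so it has order $32$. Set
\[\Gamma:=H\times\langle s\rangle\times\langle f\rangle,\qquad\text{where }\langle s\rangle\cong Z_4\text{ and }\langle f\rangle\cong Z_2.\]
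Then $|\Gamma|=256$, and the defining relations show the following:
\begin{enumerate}[(a)]
\item $\Gamma/\langle z\rangle\cong Z_4^3\times Z_2$, and the images of $a,b,s,f$ form a basis of this group;
\item $E:=\langle a^2,b^2,s^2,z,f\rangle$ is central, $E\cong Z_2^5$ and $\Gamma/E\cong Z_2^3$;
\item $\Phi(\Gamma)=\langle a^2,b^2,s^2,z\rangle$ is a subgroup of $E$ of order $16$;
\item $\langle a^2,b,z,s,f\rangle$ is an abelian subgroup of index two.
\end{enumerate}

\begin{proposition}\label{prop:davenport}
For all $m\ge1$ we have $\dav(\Gamma^m)=12m$.
\end{proposition}

\begin{proof}
By (c) and Lemma~\ref{lemma:jennings} we have $\dav(\Gamma^m)\le 8m+4m$. In view of \eqref{eq:product} it remains to find a product-one free sequence of length $12$ over $\Gamma$. Put
\[g_1:=a,\qquad g_2:=b,\qquad g_3:=abs,\qquad\text{and}\qquad t_i:=sfg_i^2\quad(i=1,2,3).\]
The squares $g_i^2$ are central of order two, so the $t_i$ are central. From $(ab)^2=a^2b^2z$ we get $g_1^2g_2^2g_3^2=s^2z$, and therefore
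\begin{equation}\label{eq:pairs}
t_jt_k=s^2g_j^2g_k^2=g_i^2z\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
We claim that the sequence
\[(g_1,g_1,g_1,\ g_2,g_2,g_2,\ g_3,g_3,g_3,\ t_1,t_2,t_3)\]
is product-one free.

Suppose that $S$ is a non-empty product-one subsequence, and let $n_i\in\{0,1,2,3\}$ be the multiplicity of $g_i$ in $S$. Projecting onto $\langle f\rangle$ we see that $S$ contains either none or exactly two of $t_1,t_2,t_3$. By (a) the images of $g_1,g_2,g_3$ form a basis of the subgroup $Z_4^3$ of $\Gamma/\langle z\rangle$. So if $S$ contains none of the $t_i$, then $n_1=n_2=n_3=0$ and $S$ is empty.

Hence $S$ contains $t_j$ and $t_k$ but not $t_i$, where $\{i,j,k\}=\{1,2,3\}$. Computing modulo $\langle z\rangle$ and using \eqref{eq:pairs}, we find that $n_i=2$ and $n_j=n_k=0$. Thus $S=(g_i,g_i,t_j,t_k)$. These four elements commute with each other, so their product in any order is $g_i^2t_jt_k=g_i^4z=z\ne1$. This is a contradiction.
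\end{proof}

\section{Comparison of $\beta(G)$ and $\dav(G)$}

We can now answer the question of Geroldinger and Grynkiewicz.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the group of order $256$ defined in Section~\ref{sec:davenport}.
\begin{enumerate}[(i)]
\item If $\mathrm{char}(\F)\ne2$, then $\beta(\Gamma)=\dav(\Gamma)=12$. In particular, the inequality $\dav(G)+1\le\beta(G)$ fails for $G=\Gamma$.
\item If $\mathrm{char}(\F)=0$, then for all $m\ge1$ we have
\[\beta(\Gamma^m)=11m+1\qquad\text{and}\qquad\dav(\Gamma^m)=12m.\]
In particular, $\dav(G)-\beta(G)$ takes arbitrarily large values.
\end{enumerate}
\end{theorem}

\begin{proof}
The Davenport constants are given by Proposition~\ref{prop:davenport}. By (b) the group $\Gamma^m$ satisfies \eqref{eq:extension} with $p=2$, $r=5m$ and $n=3m$, and by (a) it has a factor group isomorphic to $Z_4^{3m}$. So in characteristic zero Corollary~\ref{cor:exact} gives
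\[\beta(\Gamma^m)=5m+2\cdot3m+1=11m+1,\]
which proves (ii). By (d) and Proposition~\ref{prop:characteristic} the value $\beta(\Gamma)=12$ is the same in every odd characteristic, which proves (i).
\end{proof}

\begin{remark}
For a $2$-group $G$ as in \eqref{eq:extension} and $\mathrm{char}(\F)=0$, Theorem~\ref{thm:upper} and Lemma~\ref{lemma:jennings} read
\[b(G)\le\log_2|G|+\log_2[G:E]\qquad\text{and}\qquad\dav(G)\le\log_2|G|+\log_2|\Phi(G)|.\]
If $G$ is abelian and $E$ is as large as possible, then squaring induces an isomorphism $G/E\to\Phi(G)$, and both bounds reduce to Olson's formula. In a non-abelian group squaring is not a homomorphism, and $\Phi(G)$ can be larger than $G/E$. For $\Gamma$ their orders are $16$ and $8$, and both bounds are attained.
\end{remark}

\begin{remark}
By \cite{knop} the Noether number of a given group agrees with its value in characteristic zero for all but finitely many characteristics. So for each fixed $m$, Theorem~\ref{thm:main} (ii) holds also in every sufficiently large characteristic. For $m\ge2$ we have not proved it in all odd characteristics.
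\end{remark}

The sequence in Proposition~\ref{prop:davenport} exploits the fact that a commutator is a product of squares, so the construction is special to the prime $2$. Moreover, it shows only that the ratio $\dav(G)/\beta(G)$ can come arbitrarily close to $12/11$. This leaves two weaker forms of the original problem undecided:

\begin{question}
Does $\dav(G)+1\le\beta(G)$ hold for all groups of odd order? Is there a constant $C$ such that $\dav(G)\le C\beta(G)$ for all finite groups $G$?
\end{question}

\end{document}
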